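\documentclass[12pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref,enumerate}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\capa}{\mathrm{Cap}}

\title{Entropy dissipation estimates for zero-range processes with concave rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermon \& Salez (2019) proved a dimension-free modified log-Sobolev inequality for inhomogeneous mean-field zero-range processes with nearly linear rates, and Caputo, M\"unch \& Salez (2024) showed that the constant is at least the smallest rate increment. Neither result gives anything when an increment vanishes. Here we treat all site-dependent concave rates, bounded or not, on every reversible geometry. Our main result bounds the modified log-Sobolev constant from both sides, with universal prefactors, in terms of a single random walk in a worst-case environment. It gives the exact order for all homogeneous concave rates at bounded density, and for inhomogeneous rates of polynomial growth at any density. For $m$ particles and unit rates, the constant is of order $\frac{n}{m(m+n)}$ on the complete graph with $n$ vertices. On any regular graph, when $m\ge n$, its inverse is of order $(m/n)^2$ times the maximal commute time.
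\end{abstract}
\tableofcontents

\newpage
\section{Introduction}
\subsection{Entropy dissipation estimates}

Let $\omega$ be a family of positive weights on a finite set, with total mass $|\omega|$ not necessarily equal to $1$. The \emph{entropy} of a positive function $g$ and the \emph{variance} of a real function $g$ are
\begin{equation}
\label{def:ent}
\ent_\omega(g):=\min_{u>0}\sum_i\omega_i\left(g_i\log\frac{g_i}{u}-g_i+u\right),\qquad
\var_\omega(g):=\min_{u\in\mathbb R}\sum_i\omega_i(g_i-u)^2.
\end{equation}
Both minima are attained at the $\omega$-average of $g$, and both quantities increase with $\omega$.

Now let $Q$ be an irreducible Markov generator on a finite set, reversible for a law $\pi$, and let $\cE(f,g):=-\sum_x\pi(x)f(x)Qg(x)$ be its Dirichlet form. Its \emph{entropy dissipation constant} and its \emph{spectral gap} are
\[
\alpha(Q):=\inf_{f>0}\frac{\cE(f,\log f)}{\ent_\pi(f)},\qquad
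\gamma(Q):=\inf_f\frac{\cE(f,f)}{\var_\pi(f)},
\]
the infima being over non-constant functions. Thus $\alpha(Q)$ is the best constant in the \emph{modified log-Sobolev inequality} (\textsc{MLSI}). Equivalently, it is the largest $\alpha$ for which $\ent_\pi(e^{tQ}f)\le e^{-\alpha t}\ent_\pi(f)$ always holds. See \cite{BT} for background.

Throughout, $c$ and $C$ are positive universal constants which may change from line to line, and $\asymp$ is equality up to such constants. We write $\nabla r(k):=r(k+1)-r(k)$.

\subsection{Zero-range dynamics}

The \emph{zero-range process} (\textsc{ZRP}) studied in this paper is specified by:
\begin{itemize}
\item a number $n\ge 2$ of sites and a number $m\ge1$ of particles;
\item an irreducible stochastic matrix $P$ on $[n]$, reversible for a probability vector $p$;
\item for each site $i$, a rate function $r_i$ on $\Z_+$, with $r_i(0)=0$ and $r_i(k)>0$ for $k\ge1$.
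\end{itemize}
It lives on $\Omega_m:=\{x\in\Z_+^n\colon |x|=m\}$, where $|x|:=\sum_i x_i$, and has generator
\[
(Qf)(x):=\sum_{i,j}r_i(x_i)P(i,j)\left(f(x-\ee_i+\ee_j)-f(x)\right),
\]
where $\ee_1,\ldots,\ee_n$ are the coordinate vectors. The \emph{mean-field} model is the case $P(i,j)=p_j$. For any $\lambda>0$, the reversible law can be written as
\begin{equation}
\label{statio}
\pi(x)=\frac1Z\prod_{i=1}^n\frac{(\lambda p_i)^{x_i}}{r_i(1)\cdots r_i(x_i)}.
\end{equation}
We use the same formula, with the same $Z$, to define $\pi(x)$ when $|x|<m$. For $\xi\in\Omega_{m-1}$, set $f_\xi(i):=f(\xi+\ee_i)$. As observed in \cite{HSgap}, the relation $\pi(\xi+\ee_i)r_i(\xi_i+1)=\lambda p_i\pi(\xi)$ gives
\begin{equation}
\label{dirichlet}
\cE(f,\log f)=\lambda\sum_{\xi\in\Omega_{m-1}}\pi(\xi)\,\cE_P(f_\xi,\log f_\xi),
\end{equation}
where $\cE_P(g,h):=\frac12\sum_{i,j}p_iP(i,j)(g_i-g_j)(h_i-h_j)$.

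\subsection{Result and related works}

Dimension-free \textsc{MLSI}'s for the mean-field model with nearly linear rates go back to Caputo \& Posta \cite{CP} in the homogeneous case, and to Caputo, Dai Pra \& Posta \cite{CDP} in a perturbative inhomogeneous regime. The perturbative restriction was removed in \cite{HS}.

\begin{theorem}[Hermon \& Salez, \cite{HS}]
\label{th:HS}
If $0<\delta\le\nabla r_i(k)\le\Delta$ for all $i,k$, then the mean-field \textsc{ZRP} satisfies $\alpha(Q)\ge\delta^2/(2\Delta)$.
\end{theorem}

The best improvement known to us eliminates $\Delta$.

\begin{theorem}[Caputo, M\"unch \& Salez, \cite{CMS}]
\label{th:CMS}
If $\nabla r_i(k)\ge\delta$ for all $i,k$, then the mean-field \textsc{ZRP} satisfies $\alpha(Q)\ge\delta$.
\end{theorem}

This bound is empty for the basic example of \emph{unit rates}, $r_i(k)={\bf 1}_{(k\ge1)}$. For that model on the complete graph, Erbar \& Fathi \cite[Theorem 7.2]{EF} proved $\alpha(Q)\ge c/(m^2\log n)$ in our normalization, and expected this not to be optimal. The spectral gap is better understood: see \cite{Morris,HSgap} for unit rates and \cite{Nagahata,Tran} for sublinear ones. Our aim is to find the size of $\alpha(Q)$ with no lower bound on the increments and no mean-field hypothesis, in the following class.

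\begin{assumption}
\label{assume}
Each $r_i$ is concave on $\Z_+$, and hence non-decreasing.
\end{assumption}

We extend $r_i$ to $[0,\infty)$ by linear interpolation. For $0\le z<r_i(\infty)$, let $\nu_i^z$ be the law on $\Z_+$ with $\nu_i^z(k)\propto z^k/(r_i(1)\cdots r_i(k))$. Its mean is an increasing bijection from $[0,r_i(\infty))$ to $[0,\infty)$, whose inverse $\Phi_i$ is the usual \emph{flux function}. It is concave, and $r_i/e\le\Phi_i\le r_i$ (Lemma \ref{lm:stein}). For $M\ge0$, the \emph{equilibrium profile} $\rho^M\in[0,\infty)^n$ and its \emph{fugacity} $\lambda(M)$ are defined by
\[
\Phi_i(\rho_i^M)=\lambda(M)p_i\quad(i\in[n]),\qquad |\rho^M|=M.
\]
Add an excess $y\in(0,\infty)^n$ to this profile. We let $L_{M,y}$ be the generator of a single particle which jumps according to $P$ and leaves site $i$ at rate
\begin{equation}
\label{def:beta}
\beta_i:=\frac{\Phi_i(\rho_i^M+y_i)-\Phi_i(\rho_i^M)}{y_i}.
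\end{equation}
Finally, we take the worst case over the excess:
\[
\alpha_\star(M):=\inf_{|y|\le m}\alpha(L_{M,y}),\qquad
\gamma_\star(M):=\inf_{|y|\le m}\gamma(L_{M,y}),\qquad
\kappa_\star(M):=\min\{\alpha_\star(0),\gamma_\star(M)\}.
\]
By concavity, these three quantities are non-increasing in $M$.

\begin{theorem}[Reduction to one particle]
\label{th:main}
Under Assumption \ref{assume}, for all $n$, $m$ and $P$,
\[
c\,\alpha_\star(20m)\ \le\ \alpha(Q)\ \le\ C\,\kappa_\star(m/20).
\]
\end{theorem}

The distance between the two bounds is controlled by $\eta:=1-\lambda(20m)/\lambda(40m)$.

\begin{corollary}[Sharpness]
\label{co:sharp}
Under Assumption \ref{assume},
\[
c\,\eta\,\alpha_\star(0)\le\alpha(Q)\le C\alpha_\star(0)
\qquad\text{and}\qquad
\frac{c\,\kappa_\star(20m)}{\log(2/\eta)}\le\alpha(Q)\le C\kappa_\star(m/20).
\]
One always has $\eta\ge c/(1+\max_i\rho_i^{40m})$. If $r_i(2k)\ge(1+\varepsilon)r_i(k)$ for all $i,k$ and some $\varepsilon>0$, then $\eta$ is bounded below by a positive function of $\varepsilon$ alone.
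\end{corollary}

When $\eta$ is bounded below, $\alpha(Q)$ therefore has the same order as the smallest \textsc{MLSI} constant of a particle leaving each site $i$ at rate $r_i(y_i)/y_i$, over all $|y|\le m$. This covers every homogeneous model ($r_i=r$, $p$ uniform) at bounded density. It also covers rates of polynomial growth, in the above sense, at any density and with any inhomogeneity. In the setting of Theorems \ref{th:HS} and \ref{th:CMS}, the bounds become explicit.

\begin{corollary}[Mean-field model]
\label{co:mf}
Let $\delta_i(M):=\frac1m\left(\Phi_i(\rho_i^M+m)-\Phi_i(\rho_i^M)\right)$, and let $\delta_{(1)}(M)\le\delta_{(2)}(M)$ be the two smallest of these $n$ numbers, counted with multiplicity. Under Assumption \ref{assume}, for any $p$ and $m$, the mean-field \textsc{ZRP} satisfies
\[
c\,\delta_{(1)}(20m)\ \le\ \alpha(Q)\ \le\ C\,\delta_{(2)}(m/20).
\]
Moreover $\delta_i(M)>0$ and $\delta_i(M)\ge\inf_k\nabla r_i(k)$.
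\end{corollary}

For a homogeneous mean-field model at bounded density, the two corollaries show that $\alpha(Q)$ is of order $r(m)/m$. The answer is thus the average increment, rather than the smallest one. For unit rates, Theorem \ref{th:main} is sharp at high density as well.

\begin{corollary}[Unit rates]
\label{co:unit}
For unit rates and $P\equiv\frac1n$, we have $\alpha(Q)\asymp\frac{n}{m(m+n)}$. For unit rates, any symmetric $P$ and any $m\ge n$, we have
\[
\frac1{\alpha(Q)}\ \asymp\ \left(\frac mn\right)^2t_{\mathrm{com}},
\]
where $t_{\mathrm{com}}$ is the largest expected commute time of $P$ between two sites.
\end{corollary}

We do not obtain the exact order in all cases. For general concave rates, our bounds are evaluated at masses that differ by a constant factor, and we do not know whether the factor $\log(2/\eta)$ can be removed. Theorem \ref{th:main} also leaves out non-concave rates. Our main tool, Proposition \ref{pr:weighted}, does apply to all non-decreasing rates, and with constant weights it recovers Theorem \ref{th:CMS} up to a factor $12$.

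That proposition bounds $\ent_\pi(f)$ by a sum of one-particle entropies, with weights depending on the occupation numbers. It is an inequality of the type introduced by Wu \cite{Wu}, and recently proved by Chen \& Wang \cite{CW} for ultra-log-concave measures. Sublinear rates fall outside that class. The weights come from the following identity.

\begin{obs}[Deterministic drift]
\label{obs}
Fix $M>0$ and $z_i=\lambda(M)p_i$. Set $R_i:=r_i/z_i$, and let
\[
\tau_i(k):=\frac{1}{\nu_i^{z_i}(k)}\sum_{\ell>k}(\ell-\rho_i^M)\,\nu_i^{z_i}(\ell)
\]
be the \emph{Stein kernel} of $\nu_i^{z_i}$. Then $R_i(k)\tau_i(k-1)-\tau_i(k)=k-\rho_i^M$, the first term being $0$ at $k=0$. Hence the sum of these quantities over a configuration $x$ is always $|x|-M$.
\end{obs}

We apply the Bochner-Bakry-Emery method of \cite{CDP} to an auxiliary dynamics built from these weights. The interaction between sites produces cross terms, and taking $M$ larger than $m$ gives them the right sign in every configuration. The choice of weights is inspired by a theorem of Kolesnikov \cite{Kolesnikov}, see also Fathi \cite{Fathi}: the diffusion associated with the moment-map Stein kernel of a log-concave density has curvature at least $1/2$. For the upper bound we test the \textsc{MLSI} on exponential functions, and use Herbst's argument and Maz'ya's truncation method.

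\section{Proofs}

For $a,b>0$, we set $\Psi(a,b):=(a-b)\log(a/b)$ and $\Psi_\pm(a,b):=\Psi(a,b){\bf 1}_{(\pm(a-b)>0)}$. The functions $\Psi_\pm$ are jointly convex, being of the form $b\,\psi(a/b)$ with $\psi$ convex. With $\ell=|\log(a/b)|$, one has $\Psi(a,b)=(\sqrt a-\sqrt b)^2\,\ell\coth(\ell/4)$, so that
\begin{equation}
\label{psi}
(\sqrt a-\sqrt b)^2\max\{4,\ell\}\ \le\ \Psi(a,b)\ \le\ (\sqrt a-\sqrt b)^2(4+\ell).
\end{equation}

\subsection{Weighted entropy inequality}

In this section, $R_1,\ldots,R_n$ are arbitrary non-decreasing rate functions, and $\pi(x)$ is a fixed positive multiple of $\prod_i\left(R_i(1)\cdots R_i(x_i)\right)^{-1}$ for $|x|\le m$. Given weights $w_i\colon\{0,\ldots,m\}\to(0,\infty)$, we write $w(x):=(w_i(x_i))_{i\in[n]}$ and
\[
v_i(k):=R_i(k)w_i(k-1),\qquad v_i(0):=0,\qquad b_i:=v_i-w_i.
\]

\begin{proposition}[Weighted inequality]
\label{pr:weighted}
Suppose that for some $D>0$ and all $i\in[n]$:
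\begin{enumerate}[(i)]
\item $0\le\nabla w_i(k)\le\min\{w_i(k),D\}$ for $0\le k<m$;
\item $\nabla b_i(k)\ge1$ for $0\le k<m$;
\item $\sum_{j\ne i}b_j(x_j)\le-2D$ whenever $|x|<m$ and $\nabla w_i(x_i)>0$.
\end{enumerate}
Then every $f\colon\Omega_m\to(0,\infty)$ satisfies
\[
\ent_\pi(f)\ \le\ 12\,\cD(f),\qquad\text{where}\quad\cD(f):=\sum_{\xi\in\Omega_{m-1}}\pi(\xi)\,\ent_{w(\xi)}(f_\xi).
\]
\end{proposition}

The proof rests on a scalar inequality, in which positive and negative gradients are treated differently.

\begin{lemma}[Two-particle inequality]
\label{lm:two}
Let $W,w>0$, let $0\le d\le w$ with $d<W$, and set $w':=w+d$. Define $a^-:=d$ and $a^+:=\frac d{12}{\bf 1}_{(w\le W)}$. Given $F,G,U>0$, let
\[
u:=\frac{WF+w'G}{W+w'},\qquad \bar u:=\frac{WU+wu}{W+w}.
\]
Then, for each choice of sign,
\begin{equation}
\label{two}
(W+w)\Psi_\pm(u,\bar u)\ \le\ \frac{W^2}{W-a^\pm}\Psi_\pm(F,U)+\frac{w'(w'-a^\pm)}{w}\Psi_\pm(G,u).
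\end{equation}
\end{lemma}

\begin{proof}
Write $T:=W+w$ and $a:=a^\pm$. By definition,
\begin{equation}
\label{linear}
w'(G-u)=W(u-F),\qquad T(u-\bar u)=W(u-U)=W(F-U)+w'(G-u).
\end{equation}
We may assume $\pm(u-U)>0$, since otherwise the left side of (\ref{two}) vanishes. Keep $u$ and $U$ fixed, and view $G$ as a function of $F$. If $F$ lies outside the interval with endpoints $u$ and $U$, moving it to the nearest endpoint increases neither term on the right of (\ref{two}). So we may assume $U\le F\le u\le G$ for the sign $+$, and $G\le u\le F\le U$ for the sign $-$. Then $\Psi_\pm$ can be replaced with $\Psi$ everywhere.

Let $\Lambda(s,t):=(s-t)/\log(s/t)$ be the logarithmic mean, so that $\Psi(s,t)=(s-t)^2/\Lambda(s,t)$. It is increasing in each variable, concave and $1$-homogeneous, hence superadditive. By (\ref{linear}) and the Cauchy-Schwarz inequality, a sufficient condition for (\ref{two}) is
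\begin{equation}
\label{suff}
(W-a)\Lambda(F,U)+\frac{ww'}{w'-a}\Lambda(G,u)\ \le\ T\Lambda(u,\bar u).
\end{equation}
For the sign $-$, we have $a=d$, and superadditivity bounds the left side of (\ref{suff}) by
\[
\Lambda\big(Tu-d(F-u),\ T\bar u-d(U-u)\big)\ \le\ T\Lambda(u,\bar u).
\]

For the sign $+$, normalize so that $u=1$. Write $G=1+t$ and $G':=1+tw'/w$. Then $T=WF+wG'$, and superadditivity gives
\begin{equation}
\label{super}
W\Lambda(F,U)+w\Lambda(G',1)\ \le\ T\Lambda(1,\bar u).
\end{equation}
By Cauchy-Schwarz and the concavity of the logarithm, it follows that
\begin{equation}
\label{primal}
T\Psi(1,\bar u)\ \le\ W\Psi(F,U)+w't\log G'\ \le\ W\Psi(F,U)+w't\left(\log G+\frac dw\cdot\frac t{1+t}\right).
\end{equation}
Since $t/(1+t)\le\log G$, this proves (\ref{two}) with $a$ replaced by $0$. It remains to treat $w\le W$ and $a=d/12$. We distinguish three cases.

\emph{Case 1: $t\ge1$.} Then $t/(1+t)\le\frac34\log G$, and (\ref{primal}) implies (\ref{two}).

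\emph{Case 2: $\Psi(F,U)\ge2\Psi(G,1)$.} We have $W^2/(W-a)\ge W+a$ and $w'\le2w$. So the right side of (\ref{two}) is at least its value at $a=0$.

\emph{Case 3: $t<1$ and $\Psi(F,U)<2\Psi(G,1)$.} Then $(F-U)^2\le\Psi(F,U)\le2t^2$ and $1-F=w't/W\le2t$. Hence
\[
\Lambda(G,1)-\Lambda(F,U)\le1+\tfrac t2-U\le4t.
\]
As $ww'/(w'-a)\le w+a$, the left side of (\ref{suff}) is at most $W\Lambda(F,U)+w\Lambda(G,1)+dt/3$. On the other hand $G'\le3$, and the concave function $\Lambda(\cdot,1)$ has slope $(\log3-\frac23)/\log^23>\frac13$ at $3$. Therefore $w\Lambda(G,1)+dt/3\le w\Lambda(G',1)$, and (\ref{suff}) follows from (\ref{super}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:weighted}]
For $\xi\in\Omega_{m-1}$, let $u(\xi)$ be the $w(\xi)$-average of $f_\xi$. We let $f$ evolve according to
\[
\partial_tf(x)=\sum_iv_i(x_i)\left(u(x-\ee_i)-f(x)\right).
\]
This is the semi-group of an irreducible Markov chain on $\Omega_m$. It is reversible for $\pi$, because
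\begin{equation}
\label{shift}
\pi(\xi+\ee_i)\,v_i(\xi_i+1)=\pi(\xi)\,w_i(\xi_i).
\end{equation}
Set $\Psi_i^\pm(\xi):=\Psi_\pm(f(\xi+\ee_i),u(\xi))$ and $\Psi_i:=\Psi_i^++\Psi_i^-$. By (\ref{shift}),
\begin{equation}
\label{production}
-\partial_t\ent_\pi(f)=\sum_{\xi,i}\pi(\xi)w_i(\xi_i)\Psi_i(\xi).
\end{equation}
We will show that $-\partial_t\cD(f)$ is at least $\frac1{12}$ times this quantity. Integrating over $t\in[0,\infty)$ then yields the claim.

Write $u^i:=u(x-\ee_i)$ and $v_i:=v_i(x_i)$. Differentiating, and then symmetrizing in $(i,j)$, we get
\begin{align*}
-\partial_t\cD(f)&=\sum_{x}\pi(x)\sum_{i,j}v_iv_j\left(\log f(x)-\log u^i\right)\left(f(x)-u^j\right)\\
&=\sum_x\pi(x)\sum_{i,j}v_iv_j\Psi(f(x),u^i)-\frac12\sum_x\pi(x)\sum_{i\ne j}v_iv_j\Psi(u^i,u^j)\ =:\ S_1-S_2.
\end{align*}
Let $W_i(x):=\sum_{j\ne i}w_j(x_j)$. For $\zeta\in\Omega_{m-2}$, let $\bar u(\zeta)$ be the $w(\zeta)$-average of $j\mapsto u(\zeta+\ee_j)$. The substitutions $x=\xi+\ee_i$ and $x=\zeta+\ee_i+\ee_j$ give
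\begin{align*}
S_1&=\sum_{\xi,i}\pi(\xi)w_i(\xi_i)\Big(v_i(\xi_i+1)+\sum_{j\ne i}v_j(\xi_j)\Big)\Psi_i(\xi),\\
S_2&=\sum_{\zeta,i}\pi(\zeta)w_i(\zeta_i)\big(W_i(\zeta)+w_i(\zeta_i)\big)\Psi\big(u(\zeta+\ee_i),\bar u(\zeta)\big).
\end{align*}
For each $(\zeta,i)$, we apply Lemma \ref{lm:two} with $W=W_i(\zeta)$, $w=w_i(\zeta_i)$, $d=\nabla w_i(\zeta_i)$ and
\[
G=f(\zeta+2\ee_i),\qquad (F,U)=\sum_{j\ne i}\frac{w_j(\zeta_j)}{W}\big(f(\zeta+\ee_j+\ee_i),\,u(\zeta+\ee_j)\big).
\]
Its hypotheses hold: $d\le\min\{w,D\}$ by (i), and if $d>0$ then $W\ge2D$ by (iii). Call $a_i^\pm(\zeta)$ the resulting parameters. We have $\Psi_\pm(G,u(\zeta+\ee_i))=\Psi_i^\pm(\zeta+\ee_i)$, and by convexity
\[
W\Psi_\pm(F,U)\le\sum_{j\ne i}w_j(\zeta_j)\Psi_i^\pm(\zeta+\ee_j).
\]
Collecting the coefficient of each $\Psi_i^\pm(\xi)$ with the help of (\ref{shift}), we arrive at
\begin{equation}
\label{bochner}
S_1-S_2\ \ge\ \sum_{\xi,i}\pi(\xi)w_i(\xi_i)\left(\chi_i^+(\xi)\Psi_i^+(\xi)+\chi_i^-(\xi)\Psi_i^-(\xi)\right),
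\end{equation}
where, with $k:=\xi_i$,
\[
\chi_i^\pm(\xi):=w_i(k)\nabla R_i(k)+R_i(k)\,a_i^\pm(\xi-\ee_i)-\sum_{j\ne i}\frac{v_j(\xi_j)\,a_i^\pm(\xi-\ee_j)}{W_i(\xi-\ee_j)-a_i^\pm(\xi-\ee_j)}.
\]
Terms in which a particle is removed from an empty site are understood to be zero.

The last sum vanishes if $\nabla w_i(k)=0$. Otherwise, (i) and (iii) show that each denominator is at least $W_i(\xi)-2D\ge\sum_{j\ne i}v_j(\xi_j)$. In both cases the sum is at most $\max_{j\ne i}a_i^\pm(\xi-\ee_j)$. Now (ii) reads
\[
w_i(k)\nabla R_i(k)+R_i(k)\nabla w_i(k-1)-\nabla w_i(k)\ \ge\ 1,
\]
and its first term is non-negative. We deduce the following bounds.
\begin{itemize}
\item $\chi_i^-(\xi)\ge1$ always.
\item If $w_i(k)\le W_i(\xi)$, then $a_i^+(\xi-\ee_i)=\frac1{12}\nabla w_i(k-1)$, and so $\chi_i^+(\xi)\ge\frac1{12}$.
\item If $w_i(k)>W_i(\xi)$, then $a_i^+(\xi-\ee_j)=0$ for all $j\ne i$, and so $\chi_i^+(\xi)\ge0$.
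\end{itemize}

For a given $\xi$, the third situation concerns at most one site $i$. Suppose that this site has $f_\xi(i)>u:=u(\xi)$, and let $F<u$ be the $w(\xi)$-average of $f_\xi$ over the other sites. Since $w_i(k)(f_\xi(i)-u)=W_i(\xi)(u-F)$, we have
\[
w_i(k)\Psi_i^+(\xi)\le w_i(k)\frac{(f_\xi(i)-u)^2}{u}\le W_i(\xi)\frac{(u-F)^2}{u}\le W_i(\xi)\Psi_-(F,u)\le\sum_{j\ne i}w_j(\xi_j)\Psi_j^-(\xi).
\]
The missing term is thus covered by the surplus in $\chi^-$. Hence the right side of (\ref{bochner}) is at least $\frac1{12}$ times (\ref{production}).
\end{proof}

\subsection{Single-site estimates}

Assumption \ref{assume} is in force in the rest of the paper. The laws $\nu_i^z$ are then log-concave, and so are their convolutions. By \cite[Theorem 1.1]{AAMM}, every log-concave integer-valued variable $Y$ satisfies $\PP(Y<\EE Y+1)\ge1/e$. Applied to $-Y$, this gives
\begin{equation}
\label{grunbaum}
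\PP(Y\ge k)\ge1/e\qquad\text{for every integer }k\le\EE Y.
\end{equation}

Fix a site and drop its index. Fix also $0<z<r(\infty)$. Let $R:=r/z$ and $\nu:=\nu^z$, and let $\rho$ and $\tau$ be the mean and the Stein kernel of $\nu$. Then $\tau>0$ and $\tau(0)=\rho$. Since $\nu(k-1)=R(k)\nu(k)$, we have the identity announced in Observation \ref{obs},
\begin{equation}
\label{stein}
R(k)\tau(k-1)-\tau(k)=k-\rho.
\end{equation}
Taking differences gives
\begin{equation}
\label{stein2}
\nabla\tau(k)=R(k)\nabla\tau(k-1)+\tau(k)\nabla R(k)-1.
\end{equation}
The concavity of $\Phi$ in the next lemma is due to Bal\'azs \& Sepp\"al\"ainen \cite{BS}. We include a short proof.

\begin{lemma}[Stein kernel]
\label{lm:stein}
\
\begin{enumerate}[(a)]
\item For all $k\ge0$, we have $0\le\nabla\tau(k)\le\rho\le\tau(k)$.
\item The flux $\Phi$ is concave, $r/e\le\Phi\le r$, and $\nu$ has variance at most $\rho(1+\rho)$.
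\item If $y>0$ and $k\le\rho+y$, then $\tau(k)\le e\,zy/\left(\Phi(\rho+y)-\Phi(\rho)\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k$ is the first index with $\nabla\tau(k)<0$. By (\ref{stein2}), $\tau(k)\nabla R(k)-1=-\varepsilon<0$. As $\nabla R$ is non-negative and non-increasing, (\ref{stein2}) gives $\nabla\tau(\ell)\le-\varepsilon$ for all $\ell>k$, by induction. This contradicts $\tau>0$. So $\tau$ is non-decreasing.

Next we show $\nabla\tau(k-1)\le\rho$ by induction on $k\ge1$. If $R(k)\le1+1/\rho$, then (\ref{stein}) and the inductive bound $\tau(k-1)\le\rho k$ give
\[
\nabla\tau(k-1)=(R(k)-1)\tau(k-1)+\rho-k\le\rho.
\]
Otherwise, we use $\nu(\ell-1)\nabla\tau(\ell-1)-\nu(\ell)\nabla\tau(\ell)\le\nu(\ell)$, which follows from (\ref{stein2}), and sum over $\ell\ge k$. The boundary term at infinity vanishes, because $\nu$ has an exponential tail and $R$ grows at most linearly. We obtain
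\[
\nabla\tau(k-1)\le\sum_{\ell\ge k}\frac{\nu(\ell)}{\nu(k-1)}\le\frac1{R(k)-1}\le\rho.
\]
This proves (a).

Now let $Y$ have law $\nu^{z'}$. Averaging (\ref{stein}) gives
\begin{equation}
\label{secant}
\EE Y-\rho=\frac{z'-z}{z}\,\EE[\tau(Y)].
\end{equation}
Taking $z'=\Phi(\rho+y)$, and using (\ref{grunbaum}) and the monotonicity of $\tau$, we get (c).

The law $\nu^{z'}$ is stochastically increasing in $z'$. By (\ref{secant}), the secant slopes of $\Phi^{-1}$ are thus non-decreasing, so $\Phi$ is concave. The variance of $\nu$ is $z(\Phi^{-1})'(z)$, which by (\ref{secant}) is the $\nu$-mean of $\tau$. It is at most $\rho(1+\rho)$ by (a). Finally, $\Phi(\EE Y)=\EE[r(Y)]$. Jensen's inequality gives $\Phi\le r$, and (\ref{grunbaum}) gives $\Phi\ge r/e$ at integer points. The latter bound extends to all points by concavity.
\end{proof}

When $\rho$ is much larger than $m$, the bound $\nabla\tau\le\rho$ is too weak for condition (iii) of Proposition \ref{pr:weighted}. At such sites we perturb the rate slightly and use a constant weight.

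\begin{lemma}[Heavy sites]
\label{lm:heavy}
Suppose that $4m\le\rho\le20m$, and set $\widetilde R(k):=R(k)e^{(k-3m)/m^2}$. There is a positive number $w\le C\tau(3m)$ such that
\[
w\nabla\widetilde R(k)\ge1\quad(0\le k<m),\qquad w\big(\widetilde R(k)-1\big)\le-20m\quad(0\le k\le m).
\]
\end{lemma}

\begin{proof}
For $\ell\ge3m$ we have $\nu(\ell+m)\le R(3m)^{-m}\nu(\ell)$. Summing over $\ell$ and using (\ref{grunbaum}) at $k=4m$ gives $R(3m)\le e^{1/m}$. Also $1\le R(\rho)\le\frac{20}3R(3m)$, since $\Phi\le r$ and $R$ is concave.

Set $s:=\tau(3m)$ and $q:=\nabla R(2m)+m^{-2}$. We claim that $q\ge1/(4es)$. We may assume that $\nabla R(2m)\le1/(2s)$. Then (\ref{stein2}) gives
\[
\nabla\tau(k-1)\ge e^{-1/m}\left(\nabla\tau(k)+\tfrac12\right)\qquad(2m\le k\le3m).
\]
Hence $\nabla\tau(3m-\ell)\ge\ell/(2e)$ for $1\le\ell\le m$. Summing gives $s\ge m^2/(4e)$, which proves the claim.

For $k<m$, we have $\nabla\widetilde R(k)\ge e^{-3}\left(\nabla R(k)+R(k+1)/m^2\right)$. The bracket is at least $\nabla R(2m)$. It is also at least $1/(20m^2)$, because $\frac3{20}\le R(3m)\le R(k+1)+3m\nabla R(k)$. So $\nabla\widetilde R(k)\ge cq$. Finally, for $k\le m$,
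\[
\widetilde R(k)\le\widetilde R(m)\le e^{-2/m}\left(e^{1/m}-m\nabla R(2m)\right)\le1-cmq.
\]
A large universal multiple of $s$ therefore has the required properties.
\end{proof}

\subsection{The lower bound}

We call $\omega_i:=p_i/\beta_i$ the \emph{weights} of $L_{M,y}$. They form a reversible measure, and
\begin{equation}
\label{walk}
\alpha(L_{M,y})=\inf_{g>0}\frac{\cE_P(g,\log g)}{\ent_\omega(g)},\qquad\gamma(L_{M,y})=\inf_g\frac{\cE_P(g,g)}{\var_\omega(g)}.
\end{equation}
Take $M=20m$, use $\lambda=\lambda(M)$ in (\ref{statio}), and let $R_i,\tau_i$ be as in Observation \ref{obs}. Call a site \emph{heavy} if $\rho_i^M\ge4m$. At a heavy site, take the rate $\widetilde R_i$ and the constant weight $w_i$ from Lemma \ref{lm:heavy}. At any other site, take $\widetilde R_i=R_i$ and $w_i=\tau_i$.

We check the hypotheses of Proposition \ref{pr:weighted} for the rates $\widetilde R_i$, with $D=4m$. Conditions (i) and (ii) follow from Lemma \ref{lm:stein}(a), (\ref{stein}) and Lemma \ref{lm:heavy}. Moreover $b_j(k)\le k-\rho_j^M$ at every site. If $\nabla w_i(x_i)>0$, then $i$ is not heavy, and so for $|x|<m$,
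\[
\sum_{j\ne i}b_j(x_j)\le m-(20m-4m)\le-2D.
\]
This is (iii).

The measure $\widetilde\pi$ associated with the rates $\widetilde R_i$, with the same prefactor $1/Z$, satisfies $\pi\le\widetilde\pi\le e^3\pi$ on $\{|x|\le m\}$. Therefore
\[
\ent_\pi(f)\le\ent_{\widetilde\pi}(f)\le12e^3\sum_{\xi\in\Omega_{m-1}}\pi(\xi)\,\ent_{w(\xi)}(f_\xi).
\]
Given $\xi$, put $y_i:=\xi_i+\frac1n$, so that $|y|=m$, and let $\omega$ be the weights of $L_{M,y}$. Apply Lemma \ref{lm:stein}(c) with $k=3m$ at heavy sites, and with $k=\xi_i$ elsewhere. This gives $w(\xi)\le C\lambda\omega$. By (\ref{walk}),
\[
\ent_{w(\xi)}(f_\xi)\le\frac{C\lambda}{\alpha_\star(20m)}\,\cE_P(f_\xi,\log f_\xi).
\]
Summing over $\xi$ and using (\ref{dirichlet}) proves the lower bound in Theorem \ref{th:main}.

\subsection{Exponential test functions}

In this section and the next, $K:=1/\alpha(Q)$, $\lambda:=\lambda(m)$ and $\lambda_0:=\lambda(m/20)$. Set $\varrho_i(s):=\Phi_i^{-1}(p_is)$, with the value $+\infty$ if $p_is\ge r_i(\infty)$. This function is convex and vanishes at $0$. In particular $\lambda(\cdot)$ is concave, and $\lambda/20\le\lambda_0<\lambda$. For a non-empty set $A\subseteq[n]$, define $\lambda_A\ge\lambda$ by
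\[
\sum_{i\in A}\varrho_i(\lambda_A)=m.
\]
The weights $\omega$ of $L_{M,y}$ satisfy
\begin{equation}
\label{young}
(s-\lambda(M))\,\omega_i\le y_i+\varrho_i(s)\qquad\text{for all }s\ge\lambda(M).
\end{equation}
Indeed, $\omega_i=y_i/(s_i-\lambda(M))$, where $\varrho_i(s_i)=\rho_i^M+y_i$. The left side of (\ref{young}) is thus at most $y_i$ if $s\le s_i$, and at most $\varrho_i(s)$ if $s>s_i$, by convexity.

Given $\phi\in(0,\infty)^n$, let $\pi_\phi$ be the law on $\Omega_m$ proportional to $\pi(x)\prod_i\phi_i^{x_i}$, and let $H(\phi)$ be its relative entropy with respect to $\pi$. Define $s_\phi$ by $\sum_i\varrho_i(s_\phi\phi_i)=m$. Let $Y_1,\ldots,Y_n$ be independent, where $Y_i$ has law $\nu_i^{z}$ with $z=p_is_\phi\phi_i$. Then $\EE|Y|=m$, and $\pi_\phi$ is the law of $Y$ given $|Y|=m$.

\begin{lemma}[Tilts]
\label{lm:tilt}
\
\begin{enumerate}[(a)]
\item $H(\phi)\le eKs_\phi\,\cE_P(\phi,\log\phi)$.
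\item If $F\ge0$ is coordinate-wise non-decreasing, then $\pi_\phi(F)\le e\,\EE[F(Y)]$.
\item Suppose that $\phi=1$ outside a non-empty set $A$ with $\lambda_A\ge e^8\lambda$, and that $\sum_i\varrho_i(\lambda\phi_i/6)\ge m$. Then
\[
m\log(\lambda_A/\lambda)\le2K\lambda\,\cE_P(\phi,\log\phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the \textsc{MLSI} to $f(x)=\prod_i\phi_i^{x_i}$, and use (\ref{dirichlet}) with the parameter $s_\phi$. This gives
\[
H(\phi)\le Ks_\phi\,\frac{\PP(|Y|=m-1)}{\PP(|Y|=m)}\,\cE_P(\phi,\log\phi).
\]
By log-concavity, the ratio is at most $\PP(|Y|\ge m-1)/\PP(|Y|\ge m)$. This is at most $e$ by (\ref{grunbaum}), which proves (a).

For independent log-concave variables and non-decreasing $F$, Efron's theorem \cite{Efron} states that $\EE[F(Y)\mid|Y|=k]$ is non-decreasing in $k$. In our setting this also follows from the monotone coupling in \cite[Section 2.1]{HS}. So $\EE[F(Y)]\ge\PP(|Y|\ge m)\,\pi_\phi(F)$, and (b) follows from (\ref{grunbaum}).

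For (c), write $U:=\lambda_A/\lambda$ and $x_A:=\sum_{i\in A}x_i$. The hypothesis gives $s_\phi\le\lambda/6$. By (b) and the convexity of $\varrho_i$, the mean number of particles outside $A$ under $\pi_\phi$ is at most $em/6\le m/2$. Next, (b) with $\phi\equiv1$ gives
\[
\log\pi(U^{x_A})\le1+\sum_{i\in A}\int_\lambda^{\lambda_A}\frac{\varrho_i(s)}s\,ds\le1+m,
\]
because $\varrho_i(s)/s$ is non-decreasing. By the variational formula for relative entropy,
\[
H(\phi)\ge\pi_\phi(x_A)\log U-\log\pi(U^{x_A})\ge\frac m2\log U-2m\ge\frac m4\log U.
\]
We conclude with (a).
\end{proof}

For disjoint non-empty sets $A,B\subseteq[n]$, the \emph{capacity} $\capa(A,B)$ is the minimum of $\cE_P(h,h)$ over all $h\colon[n]\to[0,1]$ equal to $1$ on $A$ and to $0$ on $B$.

\begin{proposition}[Capacity estimate]
\label{pr:cap}
With $\bar\lambda:=\max\{\lambda_A,\lambda_B\}$, we have
\[
m\le CK\,(\bar\lambda-\lambda_0)\,\capa(A,B).
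\]
\end{proposition}

\begin{proof}
Let $h$ achieve $\capa(A,B)$.

\emph{Step 1: the case $\bar\lambda\le4e^8\lambda$.} For $\theta\in\mathbb R$, take $\phi=e^{\theta h}$. Write $H_\theta:=H(\phi)$, and let $N_\theta$ be the $\pi_\phi$-mean of $\sum_ih_ix_i$. The function $\phi$ is maximal on all of $A$ or on all of $B$, so $s_\phi\max\phi\le\bar\lambda$. By Lemma \ref{lm:tilt}(a),
\[
H_\theta\le a\theta^2,\qquad a:=eK\bar\lambda\,\capa(A,B).
\]
Since $\partial_\theta H_\theta=\theta\,\partial_\theta N_\theta$, an integration by parts gives $|N_\theta-N_0|\le2a|\theta|$.

Now choose $\theta=3\log(\bar\lambda/\lambda_0)$. Every site with $h_i\le2/3$ then has $s_\phi\phi_i\le\lambda_0$. By Lemma \ref{lm:tilt}(b), these sites together carry at most $em/20$ particles on average. Hence
\[
N_\theta\ge\frac23\left(1-\frac e{20}\right)m\ge0.57\,m.
\]
The same argument applied to $1-h$ gives $N_{-\theta}\le0.43\,m$. Therefore $m\le Ca\theta$. This is enough, because $\bar\lambda\log(\bar\lambda/\lambda_0)\le(\bar\lambda/\lambda_0)(\bar\lambda-\lambda_0)$ and $\bar\lambda/\lambda_0\le80e^8$.

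\emph{Step 2: the case $\bar\lambda>4e^8\lambda$.} It suffices to show that $m\le CK\bar\lambda\,\capa(A,B)$. Exchanging $A$ and $B$ if needed, we may assume that $B':=\{h\le1/2\}$ carries at least half of the mass of $\rho^m$. Then $\lambda_{B'}\le2\lambda$ and $\capa(A,B')\le4\,\capa(A,B)$. Among the non-empty sets disjoint from $B'$, choose $A'$ minimizing $\lambda_{A'}\capa(A',B')$. It is enough to prove that
\begin{equation}
\label{goal}
m\le CK\lambda_{A'}\capa(A',B').
\end{equation}
If $\lambda_{A'}\le4e^8\lambda$, this follows from Step 1. Otherwise, let $h'$ achieve $\capa(A',B')$, and set $A'':=\{h'\ge1/2\}$ and $U:=\lambda_{A''}/\lambda$. We have $A''\supseteq A'$ and $\capa(A'',B')\le4\,\capa(A',B')$. The minimality of $A'$ thus forces
\[
\lambda_{A'}/4\le U\lambda\le\lambda_{A'}.
\]
The function $\phi:=1+24U(2h'-1)_+^2$ equals $1$ outside $A''$, and $\lambda\phi/6\ge\lambda_{A'}$ on $A'$. So Lemma \ref{lm:tilt}(c) applies with the set $A''$. Together with (\ref{psi}), it gives
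\[
m\log U\le2K\lambda\,\big(4+\log(25U)\big)\cdot96\,U\,\capa(A',B'),
\]
which implies (\ref{goal}).
\end{proof}

\subsection{The upper bound}

To complete the proof of Theorem \ref{th:main}, we show that $\gamma_\star(m/20)\ge c/K$ and $\alpha_\star(0)\ge c/K$.

\paragraph{Spectral gap.} Let $\omega$ be the weights of $L_{m/20,y}$, where $|y|\le m$. By (\ref{young}), $(\lambda_A-\lambda_0)\,\omega(A)\le2m$ for every non-empty $A$. Proposition \ref{pr:cap} therefore gives
\[
\min\{\omega(A),\omega(B)\}\le CK\,\capa(A,B).
\]
Let $g$ have $\omega$-median $0$, and let $u$ be its positive or negative part. For $k\in\Z$, set $A_k:=\{u\ge2^{k+1}\}$ and $B_k:=\{u\le2^k\}$, so that $\omega(A_k)\le\omega(B_k)$. Testing the capacity with $2^{-k}u_k$, where $u_k:=\min\{(u-2^k)_+,2^k\}$, we find
\[
\sum_i\omega_iu(i)^2\le16\sum_k4^k\omega(A_k)\le CK\sum_k\cE_P(u_k,u_k)\le CK\,\cE_P(u,u).
\]
Hence $\var_\omega(g)\le CK\cE_P(g,g)$. Thus $\gamma_\star(0)\ge\gamma_\star(m/20)\ge c/K$.

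\paragraph{Entropy.} Let $\omega_i=p_iy_i/\Phi_i(y_i)$ be the weights of $L_{0,y}$, where $|y|\le m$. If we replace $y$ with $(y+\rho^m)/2$, the new weights are at least half the old ones, and at least $\rho_i^m/(2\lambda)$. So we may assume the first of the inequalities
\[
m/2\le\lambda|\omega|\le2m,
\]
the second being a consequence of (\ref{young}). Let $\mu:=\omega/|\omega|$, fix $g>0$ with $\mu(g)=1$, and set
\[
I:=\frac{K\lambda}m\,\cE_P(g,\log g).
\]
We must show that $\ent_\mu(g)\le CI$.

For integers $j\ge12$, let $h_j:=\left(\min\{\sqrt g,4^j\}-2^j\right)_+$ and $q_j:=\mu(h_j^2)\le1$. Where $g$ is large, there are at least $c\log g$ indices $j$ with $h_j^2\ge g/4$. Hence
\[
g\log g-g+1\le C(\sqrt g-1)^2+C\sum_{j\ge12}h_j^2.
\]
By the spectral gap estimate and (\ref{psi}), $\mu((\sqrt g-1)^2)\le2\var_\mu(\sqrt g)\le CI$. It remains to bound $\sum_jq_j$. Fix $j$ with $q_j>0$, and set $A:=\{h_j>0\}$ and $U:=2^j/\sqrt{q_j}\ge e^8$.

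\emph{Case 1: $\lambda_A\le U\lambda$.} The set $B:=\{g\le2\}$ has $\mu(B)\ge1/2$. By (\ref{young}), $\lambda_B\le2m/\omega(B)\le8\lambda$. Also,
\[
\capa(A,B)\le4^{1-j}\cE_P(\sqrt g,\sqrt g)\le4^{-j}\cE_P(g,\log g).
\]
Proposition \ref{pr:cap} gives $1\le CU4^{-j}I$, so that $q_j\le\sqrt{q_j}\le C2^{-j}I$. These indices contribute at most $CI$ in total.

\emph{Case 2: $\lambda_A>U\lambda$.} Let $\phi:=1+24h_j^2/q_j$. Then $\sum_i\omega_i\lambda\phi_i/6\ge2m$, so (\ref{young}) gives $\sum_i\varrho_i(\lambda\phi_i/6)\ge m$. By Lemma \ref{lm:tilt}(c),
\begin{equation}
\label{case2}
m\log U\le2K\lambda\,\cE_P(\phi,\log\phi).
\end{equation}
Consider two sites $i,k$ with $a:=\sqrt{g_i}>b:=\sqrt{g_k}$. They contribute to $\cE_P(\phi,\log\phi)$ only if $a>2^j$ and $b<4^j$. In that case, (\ref{psi}) gives
\[
\Psi(\phi_i,\phi_k)\le\frac{24}{q_j}(a-b)^2\left(4+\log\frac{\phi_i}{\phi_k}\right).
\]
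The logarithm is at most $C\log U$, because $1\le\phi\le25U^4$. If $b\ge2^{j+1}$, it is also at most $4\log(a/b)$, because $(a-2^j)/(b-2^j)\le(a/b)^2$. Since $\log U\ge j\log2$, we deduce from (\ref{case2}) that
\[
q_j\le\frac{CK\lambda}m\sum_{i,k\colon g_i>g_k}p_iP(i,k)\,\Theta_j\left(\sqrt{g_i},\sqrt{g_k}\right),
\]
where
\[
\Theta_j(a,b):=(a-b)^2\left({\bf 1}_{(b/2<2^j<a)}+\frac{1+\log(a/b)}j\,{\bf 1}_{(2^{j+1}\le b<4^j)}\right).
\]
The first indicator is non-zero for at most $2+\log_2(a/b)$ values of $j$. The sum of $1/j$ over the support of the second is at most $1$. So, by (\ref{psi}),
\[
\sum_j\Theta_j(a,b)\le C(a-b)^2\left(1+\log(a/b)\right)\le C\,\Psi(a^2,b^2).
\]
The indices of Case 2 thus also contribute at most $CI$. This proves $\alpha_\star(0)\ge c/K$, and with it Theorem \ref{th:main}.

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{co:sharp}]
The upper bounds are in Theorem \ref{th:main}. For the lower bounds, write now $\lambda:=\lambda(20m)$ and $\rho:=\rho^{20m}$. Let $\beta$ and $\omega$ be the rates and weights of $L_{20m,y}$, where $|y|\le m$. We will use the fact that dividing $t$ by a factor $N\ge1$ multiplies $\Phi_i(t)/t$ by at most $N$.

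Let $y':=y+\rho^{40m}$. Then $\Phi_i(\rho_i)\le(1-\eta)\Phi_i(y_i')$, so concavity gives
\[
\beta_i\ge\frac{\Phi_i(y_i')-\Phi_i(\rho_i)}{y_i'-\rho_i}\ge\eta\,\frac{\Phi_i(y_i')}{y_i'}.
\]
As $|y'|\le41m$, we get $\alpha_\star(20m)\ge\eta\,\alpha_\star(0)/41$. This proves the first lower bound.

For the second, set $N:=\lambda|\omega|/m$. Concavity gives $\lambda\omega\ge\rho$, so $N\ge20$. By (\ref{young}) at $s=\lambda(40m)$, we have $N\le41/\eta$. Let $g>0$ have $\omega$-average $1$, and let $A:=\{g\ge N^3\}$, so that $\lambda\omega(A)\le m$. The sites outside $A$ contribute to $\ent_\omega(g)=\sum_i\omega_i(g_i\log g_i-g_i+1)$ at most
\[
C\log N\sum_i\omega_i(\sqrt{g_i}-1)^2\le C\log N\,\var_\omega(\sqrt g)\le\frac{C\log N}{\gamma_\star(20m)}\,\cE_P(g,\log g).
\]
Define $\omega':=\omega$ on $A$ and $\omega':=\rho/\lambda$ elsewhere. The $\omega'$-average $u$ of $g$ is at most $N/20$. On $A$ we therefore have $g\log(g/u)-g\ge\frac23g\log g$, so these sites contribute at most $\frac32\ent_{\omega'}(g)$.

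Finally, let $y'':=\rho+y+\lambda\omega'$, which has mass at most $42m$. We claim that $\omega_i'\le2p_iy_i''/\Phi_i(y_i'')$. Outside $A$, this holds because $y''\ge\rho$. On $A$, concavity gives
\[
\Phi_i(y_i'')\le\lambda p_i+\beta_i(y_i+\lambda\omega_i)=\beta_i(y_i+2\lambda\omega_i)\le2\beta_iy_i'',
\]
which is the claim. Hence $\ent_{\omega'}(g)\le84\,\cE_P(g,\log g)/\alpha_\star(0)$. Altogether, $\alpha_\star(20m)\ge c\,\kappa_\star(20m)/\log(2/\eta)$.

It remains to bound $\eta$. The derivative of $\log\lambda(M)$ is the reciprocal of the sum of the single-site variances at mass $M$. By Lemma \ref{lm:stein}(b), it is at least $1/(M(1+\max_i\rho_i^M))$. Integrating over $[20m,40m]$ gives the first estimate.

Suppose now that $r_i(2k)\ge(1+\varepsilon)r_i(k)$ for all $i,k$. By concavity, this extends to real $k$. Since $r_i/e\le\Phi_i\le r_i$, there is $J=J(\varepsilon)\ge2$ with $\Phi_i(Jt)\ge2\Phi_i(t)$ for all $i,t$. Then $\lambda(JM)\ge2\lambda(M)$ for all $M$, and the concavity of $\lambda(\cdot)$ gives $\eta\ge1/J$.
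\end{proof}

\begin{proof}[Proof of Corollary \ref{co:mf}]
In the mean-field case, $\cE_P(g,g)=\var_p(g)$, and $\cE_P(g,\log g)\ge\ent_p(g)$ by Jensen's inequality. Hence $\alpha(L_{M,y})\ge\min_i\beta_i\ge\delta_{(1)}(M)$ whenever $|y|\le m$.

Conversely, let $i\ne j$ achieve $\delta_{(1)}(M)$ and $\delta_{(2)}(M)$, and choose $y$ with $y_i=y_j=m/4$. Then $\beta_i,\beta_j\le4\delta_{(2)}(M)$. Testing (\ref{walk}) with a function supported on $\{i,j\}$ and of $\omega$-average zero gives $\gamma_\star(M)\le4\delta_{(2)}(M)$. Both bounds now follow from Theorem \ref{th:main}.

Since $\Phi_i$ is strictly increasing, $\delta_i(M)>0$. Finally, if $Y$ has law $\nu_i^z$, then
\[
\Phi_i'(\EE Y)=\frac{z}{\var(Y)}=\frac{\mathrm{Cov}(r_i(Y),Y)}{\var(Y)}\ge\inf_k\nabla r_i(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:unit}]
Here $\Phi_i(t)=t/(1+t)$ and $\rho_i^M=M/n$, so that
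\[
\frac1{\beta_i}=\left(1+\frac Mn\right)\left(1+\frac Mn+y_i\right).
\]
The first claim is then immediate from Corollary \ref{co:mf}.

For the second, recall that the commute time between $i$ and $j$ is $1/\capa(\{i\},\{j\})$. Let $M\in\{m/20,20m\}$. Since $m\ge n$, we have $|\omega|\le C(m/n)^2$. Choosing $u=\max g$ in (\ref{def:ent}) and using (\ref{psi}), we get
\[
\ent_\omega(g)\le4|\omega|\left(\max\sqrt g-\min\sqrt g\right)^2\le|\omega|\,t_{\mathrm{com}}\,\cE_P(g,\log g).
\]
So $1/\alpha_\star(20m)\le C(m/n)^2t_{\mathrm{com}}$. Conversely, let $i,j$ achieve $t_{\mathrm{com}}$, and choose $y$ with $y_i=y_j=m/4$. Then $\omega_i,\omega_j\ge c(m/n)^2$. Testing (\ref{walk}) with the minimizer of $\capa(\{i\},\{j\})$ gives $1/\gamma_\star(m/20)\ge c(m/n)^2t_{\mathrm{com}}$. Theorem \ref{th:main} concludes the proof.
\end{proof}

\end{document}
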